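# Short Proofs for Uniformly Hyperbolic Finite-Valued SL(2,ℝ)-Cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the multicone theorem of Avila, Bochi and Yoccoz directly from the definitions. In one direction the multicone is cut out by finitely many explicit quadratic inequalities. In the other, hyperbolicity follows from preservation of area. We also shorten the proofs of their classification of uniformly hyperbolic pairs and of their theorem on the boundaries of hyperbolic components.

## 1 Introduction

Let $\Sigma\subset\{1,\dots,N\}^{\mathbb Z}$ be a transitive subshift of finite type using all $N$ symbols, with shift map $\sigma$. A tuple $(A_1,\dots,A_N)\in SL(2,\mathbb R)^N$ defines the products
$$A^n(x)=A_{x_{n-1}}\cdots A_{x_0},\qquad A^{-n}(x)=A^n(\sigma^{-n}x)^{-1}\qquad(n\ge0).$$
The tuple is *uniformly hyperbolic* if there are continuous, invariant, everywhere distinct line fields $e^s,e^u:\Sigma\to\mathbb P^1$ and constants $C>0$, $\lambda>1$ such that, for all $x$ and all $n\ge 0$,
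$$|A^n(x)v|\le C\lambda^{-n}|v|\ \text{ on }e^s(x),\qquad |A^{-n}(x)v|\le C\lambda^{-n}|v|\ \text{ on }e^u(x).$$
The set $\mathcal H$ of such tuples was studied by Yoccoz [Y], and then by Avila, Bochi and Yoccoz [ABY]. The theory rests on their multicone theorem, which for full shifts reads as follows.

**Theorem (2.2).** *Uniform hyperbolicity over the full shift is equivalent to the existence of a non-empty, non-dense open set $M\subset\mathbb P^1$ with $A_\alpha\overline M\subset M$ for all $\alpha$. One may require $M$ to be a finite union of intervals with disjoint closures.*

Section 2 proves this for all subshifts $\Sigma$ as above, and is the main point of the paper.

In [ABY], $M$ is assembled from iterated Hilbert neighborhoods of certain invariant sets, the cores. Bochi and Gourmelon [BG] gave the simplest construction we know of, valid in every dimension; see [BPS] for sofic shifts. They sum a series of maximal distances between orbits, show that it converges to an adapted metric, and take a neighborhood of the unstable directions with a radius chosen to separate the components. For the converse, [ABY] use Hilbert metrics and a growth criterion from [Y], while [BG] use cross-ratios and the cone criterion.

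Here $M$ is given by a finite formula. Its strict invariance comes from a telescoping sum, and the statement on components is automatic. The converse is one area estimate, and neither direction quotes any theorem. The quadratic forms in the formula are Lewowicz's [L]. What we add is that intersecting their positive cones over all futures gives a multicone. Quadratic cones indexed by an automaton also appear in [BFJ].

The remaining sections treat the two other principal results of [ABY]. Section 3 describes $\mathcal H$ for the full 2-shift. We keep the original plan, but one chain of trace inequalities replaces the case analysis of eigendirections and the limiting argument for termination. Trace reduction goes back to Rosenberger (see [KMR]). A related algorithm for semigroups, inspired by Gilman and Maskit, is due to Jacques and Short [JS].

Section 4 proves the following.

**Theorem (4.1).** *A boundary point of a component of $\mathcal H$ has a parabolic periodic product or a heteroclinic connection, of length bounded in terms of the component.*

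As in [ABY], we take a limit of cores. We need only the unstable ones, which we thicken into multicones using a finite weighted graph.

No result of [ABY] is assumed.

## 2 Multicones

Write $\alpha\to\beta$ for an allowed transition of $\Sigma$.

**Theorem 2.1.** *A tuple is uniformly hyperbolic over $\Sigma$ if and only if there are non-empty, non-dense open sets $M_1,\dots,M_N\subset\mathbb P^1$ with*
$$A_\beta\overline{M_\alpha}\subset M_\beta\quad\text{whenever }\alpha\to\beta.\tag{1}$$
*One may require each $M_\alpha$ to be a finite union of intervals with disjoint closures.*

We identify a subset of $\mathbb P^1$ with its cone of non-zero vectors, and write $v\wedge w=\det(v,w)$.

Since determinants are preserved, two independent vectors cannot both tend to zero along the same sequence of products. Hence $e^s(x)$ depends only on the future $(x_i)_{i\ge0}$, and $e^u(x)$ only on the past $(x_i)_{i<0}$.

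Put $\Sigma_\alpha=\{x\in\Sigma: x_{-1}=\alpha\}$. The past of any point of $\Sigma_\alpha$ can be spliced to the future of any other.

### 2.1 Proof of the "If" Part

Let $K_\beta=\bigcup_{\alpha\to\beta}A_\beta\overline{M_\alpha}$. This is a compact subset of $M_\beta$, so there is $\delta>0$ with
$$|v\wedge w|\ge\delta|v||w|\qquad(v\in K_\alpha,\ w\notin M_\alpha).\tag{2}$$
For $v\in K_\alpha$ define
$$\varphi_\alpha(v)=\operatorname{area}\{w\notin M_\alpha:\ |v\wedge w|\le1\}.$$
(When $M_\alpha$ is an interval, this is a Crofton-type expression for the density of its Hilbert metric.)

The open cones $\mathbb P^1\setminus\overline{M_\alpha}$ and $A_\beta^{-1}M_\beta\setminus\overline{M_\alpha}$, for $\alpha\to\beta$, are non-empty, the latter because $\mathbb P^1$ is connected. So each meets the unit disk in area at least some $c>0$. The strip $|v\wedge w|\le1$ contains the disk of radius $1/|v|$, and $A_\beta$ preserves area and $\wedge$. Together with (2), this gives
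$$c|v|^{-2}\le\varphi_\alpha(v)\le\pi\delta^{-2}|v|^{-2},\qquad \varphi_\beta(A_\beta v)\le\varphi_\alpha(v)-c|v|^{-2}.$$
Thus $\varphi_\beta(A_\beta v)\le(1-c\delta^2/\pi)\varphi_\alpha(v)$. Iterating, we get $c'>0$ and $\lambda>1$ with
$$|A^n(x)v|\ge c'\lambda^n|v|\qquad(v\in K_{x_{-1}},\ n\ge0).\tag{3}$$

By (1), the intersections
$$e^u(x)=\bigcap_{n\in\mathbb Z}A^n(x)^{-1}\,\overline{M_{x_{n-1}}},\qquad e^s(x)=\bigcap_{n\in\mathbb Z}A^n(x)^{-1}\big(\mathbb P^1\setminus M_{x_{n-1}}\big)\tag{4}$$
are nested, hence non-empty. They are invariant, and they are disjoint because $e^u(x)\subset K_{x_{-1}}$.

Take $u\in e^u(x)$ and $s\in e^s(x)$. Applied at $\sigma^{-n}x$, (3) shows that $A^{-n}(x)u$ decays exponentially. So does $A^n(x)s$, because (2) gives $\delta|A^n(x)u||A^n(x)s|\le|u||s|$. The constants are uniform. In particular, each set in (4) is a single direction. The maps $e^u,e^s$ have closed graphs, so they are continuous. ∎

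*Remark.* The same sets $M_\alpha$ serve for all nearby tuples, and the graphs (4) remain closed when the tuple is included as a variable. So Theorem 2.1 also shows that $\mathcal H$ is open and that $e^u,e^s$ are continuous on $\mathcal H\times\Sigma$.

### 2.2 Proof of the "Only If" Part

Fix $n$ with $C^{-1}\lambda^n-C\lambda^{-n}\ge4$. Then
$$|A^n(x)v|^2+|A^{-n}(x)v|^2>2|v|^2\qquad(x\in\Sigma,\ v\neq0).\tag{5}$$
Indeed, split $v=v^u+v^s$. If $|v^u|\ge|v^s|$, then $|A^n(x)v|\ge4|v^u|\ge2|v|$, and the other case is symmetric.

Consider the quadratic forms
$$Q_x(v)=\sum_{j=0}^{n-1}\Big(|A^{n+j}(x)v|^2-|A^j(x)v|^2\Big).$$
They depend only on $x_0,\dots,x_{2n-2}$, so there are finitely many of them. By (5), they increase strictly along orbits:
$$Q_{\sigma x}(A_{x_0}v)-Q_x(v)=|A^{2n}(x)v|^2-2|A^n(x)v|^2+|v|^2>0.$$
Their values tend to zero along the backward orbit of an unstable vector, and along the forward orbit of a stable one. Hence $Q_x>0$ on $e^u(x)$ and $Q_x<0$ on $e^s(x)$. Define
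$$L_\alpha=\{v:\ Q_x(v)\ge0\text{ for all }x\in\Sigma_\alpha\},\qquad M_\alpha=\operatorname{int}L_\alpha.$$
A direction satisfying all these inequalities strictly lies in $M_\alpha$.

If $x\in\Sigma_\alpha$, then $e^s(x)\notin L_\alpha$. Splicing the past of $x$ to each possible future shows that $e^u(x)\in M_\alpha$. So $M_\alpha$ is neither dense nor empty. Being cut out by finitely many quadratic inequalities, $L_\alpha$ is a finite disjoint union of closed intervals and points. Its interior therefore has the required form.

Finally, let $\alpha\to\beta$, $v\in L_\alpha$ and $y\in\Sigma_\beta$. The past of $y$ does not affect $Q_y$, so we may assume $y=\sigma x$ with $x\in\Sigma_\alpha$. Then $Q_y(A_\beta v)>Q_x(v)\ge0$. Thus $A_\beta L_\alpha\subset M_\beta$, which gives (1). ∎

### 2.3 The Case of Full Shifts

**Theorem 2.2.** *For the full shift, Theorem 2.1 holds with a single set $M=M_1=\dots=M_N$.*

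*Proof.* Every future can follow every symbol, so $L_\alpha$ does not depend on $\alpha$. ∎

Such a set $M$, made of finitely many intervals with disjoint closures, is a *multicone*.

## 3 The Full 2-Shift Case

### 3.1 Statements

A matrix $A$ is *hyperbolic*, *parabolic* or *elliptic* when $|\operatorname{tr}A|$ is respectively $>2$, $=2$ or $<2$. Thus $\pm\mathrm{id}$ count as parabolic. The attracting and repelling directions of a hyperbolic $A$ are denoted $u(A)$ and $s(A)$.

In this section $\Sigma$ is the full 2-shift. Let $\mathcal E$ be the set of pairs having an elliptic product; it is open and disjoint from $\mathcal H$. Let $H_0$ be the set of pairs with a connected multicone, and let
$$H_{\mathrm{id}}=\{(A,B):\ A,B,AB\text{ hyperbolic},\ \operatorname{tr}A\operatorname{tr}B\operatorname{tr}AB<0\}.$$
For a word $F$, possibly empty, in the diffeomorphisms $F_+(A,B)=(A,AB)$ and $F_-(A,B)=(BA,B)$, put $H_F=F^{-1}(H_{\mathrm{id}})$.

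**Theorem 3.1.**

*(a) The components of $\mathcal H$ are the four components of $H_0$ and the eight components of each $H_F$. Their closures are pairwise disjoint and form a locally finite family. In particular, their boundaries partition $\partial\mathcal H$.*

*(b) A pair in $\partial\mathcal H$ has a parabolic product, or satisfies $u(A)=s(B)$ or $u(B)=s(A)$. A pair in $\partial\mathcal H$ with a common eigendirection lies in $\partial H_0$.*

*(c) $\partial\mathcal H=\partial\mathcal E=(\mathcal H\cup\mathcal E)^c$.*

We use one standard fact, Yoccoz's criterion [Y, Proposition 2]: a tuple is uniformly hyperbolic if and only if there are $c>0$, $\lambda>1$ with $\|A^n(x)\|\ge c\lambda^n$ for all $x$ and all $n\ge0$.

### 3.2 Straight and Twisted Pairs

All the sets above are invariant under changing the sign of $A$ or $B$. When neither matrix is elliptic, choose signs so that $\operatorname{tr}A=2\cosh a$ and $\operatorname{tr}B=2\cosh b$ with $a,b\ge0$. With these signs, define
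$$D=2\cosh(a-b)-\operatorname{tr}AB,\qquad g=\max(\operatorname{tr}A,\operatorname{tr}B)-\operatorname{tr}AB.$$
Note that $D\le g$. Call the pair *straight* if $D\le0$, *twisted* if $D>0$, and *free* if $\operatorname{tr}AB\le-2$. Free pairs are twisted and have $g\ge4$. The straight pairs form a closed set, and so do the free pairs.

Pick eigenvectors of $A$ and $B$ for the eigenvalues $e^a$ and $e^b$. If they are collinear, the matrices are simultaneously triangular, $\operatorname{tr}AB=2\cosh(a+b)$, and the pair is straight. Otherwise they form a basis, also used in [ABY], in which
$$A=\begin{pmatrix}e^a&p\\0&e^{-a}\end{pmatrix},\qquad B=\begin{pmatrix}e^{-b}&0\\q&e^b\end{pmatrix},\qquad D=-pq.\tag{6}$$
A pair with a common eigendirection has $\operatorname{tr}AB=2\cosh(a\pm b)$, so it is straight.

**Lemma 3.2.** *$H_0$ has four components, with disjoint closures, and $\overline{H_0}$ is the set of straight pairs. A straight pair of hyperbolic matrices outside $H_0$ has the form (6) with $pq=0$; that is, $u(A)=s(B)$ or $u(B)=s(A)$.*

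*Proof.* A pair lies in $H_0$ exactly when $A,B$ are hyperbolic and some closed arc from $u(A)$ to $u(B)$, possibly a point, avoids $s(A)$ and $s(B)$. (A small neighborhood of such an arc is a multicone.) In (6) we have $s(A)=(-p,2\sinh a)$ and $s(B)=(2\sinh b,-q)$, so the arc exists exactly when $pq>0$.

This proves the last assertion and shows that pairs in $H_0$ are straight. Any straight pair can be moved into $H_0$ by a small change of $a,b,p,q$, or of the diagonal entries in the collinear case.

The signs of the traces split $H_0$ into four parts with disjoint closures. To see that each is connected, take positive traces. Move $u(B)$ to $u(A)$ along the arc, then $s(B)$ to $s(A)$ avoiding $u(A)$, then $b$ to $a$. We arrive in the connected set $\{(A,A):\operatorname{tr}A>2\}$. ∎

### 3.3 Free Pairs

**Lemma 3.3.** *$H_{\mathrm{id}}$ has eight components, with disjoint closures, and $\overline{H_{\mathrm{id}}}$ is the set of free pairs.*

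*Proof.* For a twisted pair, the two eigendirections in (6) are unique and vary continuously. Requiring $p=1$ fixes the basis up to a scalar. So the twisted pairs with positive traces are parametrized homeomorphically by $\{a,b\ge0,\ D>0\}\times PGL(2,\mathbb R)$.

The free pairs are given by $D\ge2\cosh(a-b)+2$, and $H_{\mathrm{id}}$ by strict inequality together with $a,b>0$. The lemma follows, since $PGL(2,\mathbb R)$ has two components and there are four choices of signs. ∎

The next lemma is the ping-pong and word-length argument of [ABY], written in coordinates.

**Lemma 3.4.** *Every $H_F$ is contained in $\mathcal H$.*

*Proof.* First let $x=\operatorname{tr}A>2$, $y=\operatorname{tr}B>2$ and $\operatorname{tr}AB<-2$. Take $v\neq0$ with $ABv=-\kappa v$ and $0<\kappa<1$. There is no common eigendirection, so $(v,Bv)$ is a basis. In it, the projective actions are
$$A(\xi)=\kappa x-\kappa^2/\xi,\qquad B(\xi)=-1/(\xi+y).$$
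For small $\varepsilon>0$, choose $\rho$ with $\kappa x+\kappa^2/\varepsilon<\rho<1/\varepsilon-y$. Four points cut the circle into the open arcs
$$I_B=(-1,-\varepsilon),\quad I_{A^{-1}}=(-\varepsilon,\kappa),\quad I_A=(\kappa,\rho),\quad I_{B^{-1}}=\mathbb P^1\setminus[-1,\rho].$$
We have
$$A(I_{A^{-1}}^c)=[\kappa(x-1),\ \kappa x+\kappa^2/\varepsilon]\subset I_A,\qquad B(I_{B^{-1}}^c)=\Big[\tfrac{-1}{y-1},\ \tfrac{-1}{\rho+y}\Big]\subset I_B.$$
Taking complements gives the corresponding inclusions for $A^{-1}$ and $B^{-1}$. So the four arcs satisfy (1) over the subshift of reduced words in $A^{\pm1},B^{\pm1}$. By Theorem 2.1, the norms of reduced words grow uniformly exponentially with their length.

Now let $F(A,B)=(A',B')\in H_{\mathrm{id}}$, where $F$ has length $k$. The words $A',B'$ have length at most $2^k$ and form a basis of the free group on the letters $A,B$. A positive word of length $n$ in $A,B$ therefore has reduced length at least $2^{-k}n$ in $A',B'$. Yoccoz's criterion applies. ∎

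### 3.4 Dynamics of the Monoid

Let $T$ be the set of twisted pairs, and $T_{\mathrm{ell}}\subset T$ the subset where $AB$ is elliptic. Put $t(A,B)=|\operatorname{tr}A|+|\operatorname{tr}B|$.

**Lemma 3.5.** *We have*
$$T=\overline{H_{\mathrm{id}}}\ \sqcup\ T_{\mathrm{ell}}\ \sqcup\ F_+^{-1}(T)\ \sqcup\ F_-^{-1}(T).\tag{7}$$
*If $P$ and $P'=F_\pm(P)$ are twisted, then*
$$D(P)\le D(P')\le g(P')\le g(P)=t(P)-t(P').\tag{8}$$

*Proof.* Write $(x,y,z)=(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)$. If $A$ and $AB$ are not elliptic, choose signs so that $x=2\cosh a$ and $z=2\cosh c$, with $a,c\ge0$. The identity $\operatorname{tr}A^2B=xz-y$ gives
$$D(A,AB)=y-2\cosh(a+c).$$
So, up to signs, $F_+^{-1}(T)$ consists of the pairs with $(x,y,z)=(2\cosh a,2\cosh b,2\cosh c)$ and $b>a+c$. Symmetrically, $F_-^{-1}(T)$ is given by $a>b+c$. The twisted pairs that are neither free nor in $T_{\mathrm{ell}}$ are given by $c<|a-b|$. This proves (7).

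For (8), assume $b>a+c$. By convexity of $\cosh$,
$$D(P)=2\cosh(b-a)-2\cosh c\le2\cosh b-2\cosh(c+a)=D(P').$$
Since $xz\ge2\max(x,z)$,
$$g(P')=\max(x,z)-xz+y\le y-z=g(P)=t(P)-t(P').\qquad∎$$

### 3.5 Conclusion of the Proof

By (7), the sets $\overline{H_F}=F^{-1}(\overline{H_{\mathrm{id}}})$ lie in $T$, and a pair in one of them determines the successive letters of $F$. So they are disjoint from each other and from $\overline{H_0}$. Free pairs have $g\ge4$, so (8) gives $t\ge4k$ on $\overline{H_F}$ when $F$ has length $k$. The family is therefore locally finite. By Theorem 2.1 and Lemma 3.4,
$$Z:=\overline{H_0}\sqcup\bigsqcup_F\overline{H_F}\ \subset\ \overline{\mathcal H}\ \subset\ \mathcal E^c.$$

Conversely, let $P\notin\mathcal E$. If $P$ is straight, it lies in $\overline{H_0}$. Otherwise (7) lets us apply $F_+$ or $F_-$ repeatedly, staying in $T$, until the pair is free. This process stops, because by (8) every step lowers $t$ by at least $D(P)>0$. Hence $Z=\overline{\mathcal H}=\mathcal E^c$.

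Now let $P\in Z$ lie outside $H_0$ and all the $H_F$. By Lemmas 3.2 and 3.3, there are two cases.

- For some $F(P)=(A',B')$, one of $A',B',A'B'$ is parabolic. As $F$ is a diffeomorphism, a small perturbation of $P$ makes that product elliptic.
- $P$ is a pair of hyperbolic matrices of the form (6) with $pq=0$. A small perturbation with $pq<0$ leaves $\overline{H_0}$ and stays outside the closed set $\bigcup_F\overline{H_F}$, so it lies in $\mathcal E$.

In both cases $P\in\overline{\mathcal E}$, and so $P\notin\mathcal H$. Thus $\mathcal H=H_0\sqcup\bigsqcup_FH_F$ and $\overline{\mathcal E}=\mathcal H^c$. Parts (a) and (c) follow. The two cases give (b), since pairs with a common eigendirection are straight. ∎

*Remark.* In [ABY], $H_{\mathrm{id}}$ is introduced as the set of pairs outside $H_0$ having a two-interval multicone. This is the same set. In one direction, use $I_A\cup I_B$.

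In the other, such a pair is twisted, say of the form (6) with $p>0>q$. The points $s(A),s(B)$ separate $u(A)$ from $u(B)$, so the multicone consists of intervals $I\ni u(A)$ and $J\ni u(B)$, with $AJ\subset I$ and $BI\subset J$. Let $\tilde I,\tilde J$ be the half-cones over them containing the basis vectors. The signs of $p,q$ give $A\tilde J\subset\tilde I$ and $B\tilde I\subset-\tilde J$. So the hyperbolic matrix $AB$ has negative trace.

## 4 Boundaries of the Components

### 4.1 Statement

We return to a general $\Sigma$. Let $W^u_{\mathrm{loc}}(x)$ be the set of points with the same past as $x$, and $W^s_{\mathrm{loc}}(x)$ the set of those with the same future.

**Theorem 4.1.** *For each component $H$ of $\mathcal H$ there is $R$ such that every tuple in $\partial H$ satisfies one of the following.*

*(i) $A^k(x)$ is parabolic, possibly $\pm\mathrm{id}$, for some $x$ of period $k\le R$.*

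*(ii) There are points $x,y$ of periods $k,\ell\le R$ with $A^k(x),A^\ell(y)$ hyperbolic, an integer $0\le n\le R$, and $z\in W^u_{\mathrm{loc}}(x)\cap\sigma^{-n}W^s_{\mathrm{loc}}(y)$ such that*
$$A^n(z)\,u(A^k(x))=s(A^\ell(y)).$$

As observed in [ABY], it follows that $H$ is semialgebraic. Indeed, (i) and (ii) define a semialgebraic set that misses $H$ and contains $\partial H$, so $H$ is a component of its complement.

Given $R$, and a tuple whose periodic products of period at most $R$ are hyperbolic, define the finite sets
$$E_\alpha=\{A^n(z)\,u(A^k(x)):\ \sigma^kx=x,\ z\in W^u_{\mathrm{loc}}(x),\ z_{n-1}=\alpha,\ 1\le k\le R,\ 0\le n\le R\},$$
$$S_\alpha=\{s(A^\ell(y)):\ \sigma^\ell y=y\in\Sigma_\alpha,\ 1\le\ell\le R\}.$$
Their points move continuously with the tuple. If $E_\alpha$ meets $S_\alpha$, then (ii) holds: replace $z_n,z_{n+1},\dots$ by $y_0,y_1,\dots$.

### 4.2 Cores

The sets below are the unstable cores of [ABY], and the pigeonhole argument is theirs. A closed arc may be a point.

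**Lemma 4.2.** *Given $H$, there are integers $r_\alpha\ge1$ with the following property, where $R=2\sum r_\alpha$. Every tuple in $H$ admits sets $U_\alpha$, each a union of $r_\alpha$ closed arcs, such that*
$$A_\beta U_\alpha\subset U_\beta\ \ (\alpha\to\beta),\qquad U_\alpha\cap S_\alpha=\varnothing,\qquad \partial U_\alpha\subset E_\alpha.$$

*Proof.* By splicing, the compact sets $K^u_\alpha=e^u(\Sigma_\alpha)$ and $K^s_\alpha=e^s(\Sigma_\alpha)\supset S_\alpha$ are disjoint, and $\alpha\to\beta$ implies $A_\beta K^u_\alpha\subset K^u_\beta$ and $A_\beta^{-1}K^s_\beta\subset K^s_\alpha$. Let $U_\alpha$ be the union of the closed arcs that have endpoints in $K^u_\alpha$ and avoid $K^s_\alpha$. The first two displayed properties follow.

The set $U_\alpha$ consists of one closed arc in each component of $\mathbb P^1\setminus K^s_\alpha$ that meets $K^u_\alpha$. By compactness, their number $r_\alpha$ is finite. For $x,x'\in\Sigma_\alpha$, the points $e^u(x),e^u(x')$ lie in different components exactly when some $e^s(y),e^s(y')$, with $y,y'\in\Sigma_\alpha$, separate them. As the tuple moves in $H$, these four points move continuously and an unstable one never meets a stable one. So separation, and with it $r_\alpha$, is constant on $H$.

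Let $p\in\partial U_\alpha$, and write $p=e^u(w)$ with $w\in\Sigma_\alpha$. For every $j\ge0$, the point $p_j=e^u(\sigma^{-j}w)$ lies in $\partial U_{w_{-j-1}}$, because interior points map to interior points. So the pairs $(w_{-j-1},p_j)$ take at most $R$ values, and two of them agree, say at $j=n$ and $j=n+k\le R$.

Put $z=\sigma^{-n}w$, and let $x$ be the periodic point that repeats the block $z_{-k}\dots z_{-1}$. Then $A^k(x)$ fixes $p_n$. Since $p_n\notin S_{x_{-1}}$, we have $p_n=u(A^k(x))$. Replacing the past of $z$ by that of $x$ shows that $p=A^n(z)p_n\in E_\alpha$. ∎

### 4.3 Thickening

**Lemma 4.3.** *Suppose the periodic products of period at most $R$ are hyperbolic. Let $U_\alpha\subsetneq\mathbb P^1$ be non-empty closed sets with $\sum\#\partial U_\alpha\le R$, such that $U_\alpha\cap S_\alpha=\varnothing$ and $A_\beta U_\alpha\subset U_\beta$ for $\alpha\to\beta$. Then the tuple is uniformly hyperbolic.*

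*Proof.* Form a graph whose vertices are the pairs $(\alpha,p)$ with $p\in\partial U_\alpha$. Draw an edge from $(\alpha,p)$ to $(\beta,q)$ when $\alpha\to\beta$ and $A_\beta p=q$. Its weight is the angular derivative $A_\beta'(p)$.

A simple cycle through $(\alpha,p)$ has length $\ell\le R$, and gives a periodic point $y\in\Sigma_\alpha$ with $A^\ell(y)p=p$. As $p\notin S_\alpha$, this fixed point is attracting. So the product of the weights around the cycle is less than $1$.

Multiply all weights by a number $\theta>1$ so close to $1$ that this remains true. Let $h(\alpha,p)$ be the largest product of weights along a path ending at $(\alpha,p)$, the empty path counting as $1$. The maximum exists, since deleting a simple cycle increases the product. Along every edge,
$$\theta A_\beta'(p)\,h(\alpha,p)\le h(\beta,q).$$

Let $M_\alpha$ be the union of $U_\alpha$ and the open intervals of radius $\varepsilon h(\alpha,p)$ about its boundary points $p$. It is open, and it is not dense if $\varepsilon$ is small.

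To check (1) for small $\varepsilon$, it suffices to consider the image under $A_\beta$ of the closed interval about $p$. If $q=A_\beta p$ is interior to $U_\beta$, the image lies in $U_\beta$. Otherwise there is an edge, and the image lies within distance
$$\varepsilon A_\beta'(p)h(\alpha,p)+O(\varepsilon^2)<\varepsilon h(\beta,q)$$
of $q$. Theorem 2.1 applies. ∎

The function $h$ is the usual longest-path potential. The unweighted graph also appears in [CL], in a criterion that requires it to be acyclic.

### 4.4 Proof of Theorem 4.1

Take $R$ from Lemma 4.2. Since $R\ge N$, transitivity provides a point of period at most $R$ in each $\Sigma_\alpha$.

Suppose that a tuple in $\partial H$ satisfies neither (i) nor (ii). Its periodic products of period at most $R$ are limits of hyperbolic matrices and are not parabolic, so they are hyperbolic. Thus $E_\alpha$ and $S_\alpha$ are defined, non-empty and disjoint.

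Approach the tuple by a sequence in $H$, with associated sets $U_\alpha^i,E_\alpha^i,S_\alpha^i$. Since $S^i_\alpha$ lies outside $U^i_\alpha$,
$$\operatorname{dist}(S^i_\alpha,U^i_\alpha)=\operatorname{dist}(S^i_\alpha,\partial U^i_\alpha)\ge\operatorname{dist}(S^i_\alpha,E^i_\alpha)\longrightarrow\operatorname{dist}(S_\alpha,E_\alpha)>0.$$
Along a subsequence, each of the $r_\alpha$ arcs of $U^i_\alpha$ converges in the Hausdorff metric. The limit sets $U_\alpha$ are non-empty, avoid $S_\alpha$, have at most $R$ boundary points in total, and satisfy $A_\beta U_\alpha\subset U_\beta$ for $\alpha\to\beta$.

By Lemma 4.3, the tuple lies in $\mathcal H$. This is impossible, because an open subset of a manifold contains no boundary point of any of its components. ∎
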